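\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\ZZ{\mathbb Z}
\def\ZI{\mathbb I}
\def\ZN{\mathbb N}
\def\ZT{\mathbb T}
\def\ZR{\mathbb R}
\def\ZQ{\mathbb Q}
\def\ZE{\mathbb E}

\begin{document}

\title[Sweeping out for discrete approximate identities]{On the sweeping out property for discrete approximate identities on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 37A20, 43A07}
\keywords{discrete measures, sweeping out property, Bellow problem, amenable groups, Hecke operators}

\begin{abstract}
Karagulyan proved that an approximate identity of positive discrete measures on the circle, with no atom at the origin, is strong sweeping out. We prove a stronger form of divergence for complex measures, and more generally for variable complex weights along the orbits of any countable amenable group. This fails for every non-amenable group. For convolution operators on a connected locally compact group, the theorem holds if and only if the group is solvable: every non-solvable one contains distinct elements $g_k\to e$ such that
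\[
\frac1n\sum_{k=1}^n f(g_kx)\to f(x)
\]
almost everywhere for each $f\in L^1$. We also answer a question of Parrish and Rosenblatt on continuous measures.
\end{abstract}
\maketitle

\section{Introduction}

For a finite measure $\mu$ on $\ZT=\ZR/\ZZ$ put
\[
S_\mu f(x)=\int_\ZT f(x+t)\,d\mu(t).
\]
We call $\mu$ discrete if it is carried by a countable set. Suppose that positive measures $\mu_n$ satisfy
\begin{equation}\label{ai}
\mu_n(\{0\})=0,\qquad \mu_n(U)\to1\quad\text{for every neighbourhood $U$ of $0$}.
\end{equation}
Then $S_{\mu_n}f\to f$ in $L^1$ for every $f\in L^1(\ZT)$. A.~Bellow \cite{Bel} raised the problem of almost everywhere convergence for $\mu_n=\frac1n\sum_{k\le n}\delta_{x_k}$, where $x_k\to0$. J.~Bourgain \cite{Bour} showed by his entropy method that it always fails for some bounded function. S.~Kostyukovsky and A.~Olevskii \cite{KO} carried this over to general discrete measures. The strongest result known to us is the following; see \cite{PR} for a recent account.

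\begin{theorem}[G.~A.~Karagulyan \cite{Kar}]\label{T1}
For any positive discrete measures $\mu_n$ with \eqref{ai}, some measurable $E\subset\ZT$ satisfies
\[
\limsup_{n\to\infty}S_{\mu_n}\ZI_E(x)=1,\qquad \liminf_{n\to\infty}S_{\mu_n}\ZI_E(x)=0\qquad\text{a.e.}
\]
\end{theorem}

When $E$ can be taken of arbitrarily small measure, as it can here, the operators are called strong sweeping out; see \cite{Akc}. The proof in \cite{Kar} uses the positivity of the measures, the translation invariance of the operators and the commutativity of $\ZT$. We remove the first two assumptions and determine how far the third can be relaxed. We also obtain a stronger kind of divergence.

\begin{definition}
A Borel partition $X=E_1\cup E_2\cup\ldots$ of a measure space is \emph{sweeping} for operators $S_n$ if, for almost every $x$ and every $i$,
\begin{equation}\label{sw}
\liminf_{n\to\infty}\Big(|S_n\ZI_{E_i}(x)-1|+\sum_{l\ne i}|S_n\ZI_{E_l}(x)|\Big)=0.
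\end{equation}
\end{definition}

In this case $0$ and $1$ are limit points of $S_n\ZI_{E_i}(x)$ for every $i$. For the operators of Theorem \ref{T1} this gives the strong sweeping out property. Moreover, if the numbers $a_l\in[0,1]$ are dense in $[0,1]$ and $f=\sum a_l\ZI_{E_l}$, then the limit points of $S_{\mu_n}f(x)$ fill $[0,1]$ for almost every $x$.

\begin{theorem}\label{T2}
Let $\mu_n$ be complex discrete measures on $\ZT$ such that $\mu_n(\{0\})\to0$ and $\int\varphi\,d\mu_n\to\varphi(0)$ for all $\varphi\in C(\ZT)$. Then the operators $S_{\mu_n}$ have a sweeping partition.
\end{theorem}

Here $|\mu_n|$ need not concentrate at $0$, and atoms may persist, as in $\mu_n=\delta_{x_n}+\delta_a-\delta_{a+x_n}$. If $\mu_n(\{0\})$ merely has a limit point $c\ne1$, the theorem applies to a subsequence of $(\mu_n-c\delta_0)/(1-c)$, so $S_{\mu_n}\ZI_E$ still diverges almost everywhere for some $E$.

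Theorem \ref{T2} is a special case of a result in which the weights depend on the point. Let a countable group $\Gamma$ act on a standard probability space $(X,m)$. All actions in this paper are Borel and nonsingular, that is, they preserve null sets. Consider operators
\begin{equation}\label{op}
S_nf(x)=\sum_{y\in\Gamma x}p_n(x,y)f(y)
\end{equation}
with complex Borel kernels $p_n$. We call the sequence $S_n$ \emph{admissible} if
\begin{itemize}
\item[(a)] $\sum_y|p_n(x,y)|\le K$ for some $K\ge1$ and all $n,x$;
\item[(b)] $S_n\ZI_A\to\ZI_A$ in measure for every Borel set $A$;
\item[(c)] $p_n(x,x)\to0$ in measure.
\end{itemize}

\begin{theorem}\label{T3}
Let $\Gamma$ be a countable group.
\begin{itemize}
\item[(i)] If $\Gamma$ is amenable, then every admissible sequence, for every action of $\Gamma$, has a sweeping partition.
\item[(ii)] If $\Gamma$ is not amenable, then its shift action on $[0,1]^\Gamma$ has an admissible sequence with $p_n\ge0$ such that $S_nf\to f$ a.e.\ for every $f\in L^1$.
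\end{itemize}
\end{theorem}

Next let a locally compact group $G$ act on a standard $\sigma$-finite space $(X,m)$, for instance on itself with left Haar measure. We write $S_\mu f(x)=\int_G f(gx)\,d\mu(g)$, and read \eqref{ai} with the identity $e$ in place of $0$.

\begin{theorem}\label{T4}
Let $G$ be a connected, second countable, locally compact group.
\begin{itemize}
\item[(i)] Suppose that $G$ is solvable and that the fixed points of each $g\ne e$ form a null set in $X$. Then for any discrete probability measures $\mu_n$ on $G$ with \eqref{ai}, the operators $S_{\mu_n}$ have a sweeping partition.
\item[(ii)] Suppose that $G$ is not solvable. Then there are distinct elements $g_k\ne e$ with $g_k\to e$ such that, for every action of $G$ and every $f\in L^\infty(X)$,
\begin{equation}\label{conv}
\lim_{n\to\infty}\frac1n\sum_{k=1}^nf(g_kx)=f(x)\quad\text{a.e.}
\end{equation}
The same holds for every $f\in L^1(X)$ if the action preserves $m$, and for every $f\in L^1_{\rm loc}(X)$ if $G$ is a Lie group acting smoothly on a manifold $X$.
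\end{itemize}
\end{theorem}

Thus Theorem \ref{T1} holds for rigid motions of $\ZR^d$ exactly when $d\le2$, and for rotations of the sphere $S^d$ exactly when $d=1$. It holds for affine maps of the line, but not for M\"obius maps of the circle. In each of the cases where it fails, Bellow's problem has the opposite answer to Bourgain's, even in $L^1$. We do not obtain a classification of totally disconnected groups.

Our last result concerns continuous measures. A.~Parrish and J.~Rosenblatt \cite{PR} constructed, for a given $a\in(0,1)$, a continuous measure whose contractions by any subsequence of $a^n$ fail to give almost everywhere convergence. They asked whether one measure can fail in this way for all sequences $t_n\to0$.

\begin{theorem}\label{T5}
There is a continuous probability measure $\mu$ on $[0,1]$ such that, for every positive sequence $t_n\to0$, the operators
\[
S_nf(x)=\int f(x+t_ny)\,d\mu(y),\qquad x\in\ZT,
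\]
have a sweeping partition. Such measures are residual in the weak$^*$ topology.
\end{theorem}

The divergence proof rests on the theorem of Ornstein--Weiss \cite{OW} and Connes--Feldman--Weiss \cite{CFW}, and on a category argument of the kind used by del Junco and Rosenblatt \cite{dJR}. As in \cite{Kar}, many well separated operators are combined. We combine them through a check sum, as in a Hamming code.

For Theorem \ref{T4}(ii) we localize the Hecke operator estimates of \cite{LPS} and \cite{COU}. Finite sets near the identity with a related spectral property were constructed by Bourgain and Yehudayoff \cite{BY} and by Boutonnet, Ioana and Salehi Golsefidy \cite{BIS}. The same contrast between the circle and the higher spheres occurs in the Banach--Ruziewicz problem, which is discussed in \cite{BIS}. The splitting into three ranges in Lemma \ref{L4} adapts an idea used by LaVictoire \cite{LaV}. Kronecker sets were already used in \cite{PR}.

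\section{Proof of the divergence theorems}

For operators \eqref{op} satisfying (a), denote
\[
q_n(x,A)=\sum_{y\in A\cap\Gamma x}|p_n(x,y)|.
\]
In Lemma \ref{L1} we also allow $S_n=S_{\mu_n}$ with arbitrary probability measures $\mu_n$ on $\ZT$, and then $q_n(x,A)=\mu_n(A-x)$. In both cases $A\mapsto\int q_n(x,A)\,dm(x)$ is a finite measure, absolutely continuous with respect to $m$.

We identify partitions with Borel maps $u:X\to\ZN$. Modulo null sets, these form a complete metric space with the distance $m\{u\ne v\}$. Put
\[
D_n^iu(x)=|S_n\ZI_{\{u=i\}}(x)-1|+\sum_{l\ne i}|S_n\ZI_{\{u=l\}}(x)|.
\]
Then
\begin{equation}\label{lip}
|D_n^iu(x)-D_n^iv(x)|\le2q_n(x,\{u\ne v\}).
\end{equation}

\begin{lemma}\label{L1}
Suppose that for all $i,N\in\ZN$, all $0<\varepsilon<1$ and every Borel map $u_0:X\to\ZN$ with finitely many values, there is a Borel map $u$ with
\begin{equation}\label{dense}
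m\{u\ne u_0\}<\varepsilon,\qquad m\Big\{\inf_{n\ge N}D_n^iu<\varepsilon\Big\}>1-\varepsilon.
\end{equation}
Then the sweeping partitions form a residual set.
\end{lemma}

\begin{proof}
Let $Z_{i,N}(u)=\{\inf_{n\ge N}D_n^iu<1/N\}$ and
\[
\mathcal O_{i,N}=\{u:\ m(Z_{i,N}(u))>1-1/N\}.
\]
By \eqref{lip}, each map $u\mapsto D_n^iu$ is continuous for convergence in measure. Membership in $\mathcal O_{i,N}$ is witnessed by finitely many indices $n$, so $\mathcal O_{i,N}$ is open. It is dense by \eqref{dense}, since maps with finitely many values are dense.

Let $u$ belong to all $\mathcal O_{i,N}$. The sets $Z_{i,N}(u)$ decrease in $N$ and their measures tend to $1$. Hence each has full measure, which is \eqref{sw}.
\end{proof}

In the next two lemmas $\Gamma$ is amenable and $S_n$ is admissible. The theorem of \cite{OW,CFW} states that, after an invariant null set is removed, the orbit relation of $\Gamma$ is the union of an increasing sequence of Borel equivalence relations $R_k$ with finite classes. Let $[x]_k$ be the $R_k$-class of $x$. We regard $X$ as a Borel subset of $[0,1)$.

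\begin{lemma}\label{L2}
Let $0<\eta<1$ and $k\ge k_0$, and suppose that a Borel set $B$ satisfies
\begin{equation}\label{tail}
\int_Bq_n(x,[x]_k\setminus[x]_{k_0})\,dm(x)<\eta\,m(B).
\end{equation}
Then there is a Borel set $C$, which is a union of $R_k$-classes, such that
\[
m\{x\in B\cap C:\ q_n(x,C\setminus[x]_{k_0})\le4\eta\}\ge\frac{\eta}{2K}\,m(B).
\]
\end{lemma}

\begin{proof}
Divide $X$ into cells according to the dyadic interval of length $2^{-r}$ containing $\min[x]_k$. Let $Q_r(x)$ be the cell of $x$. These sets decrease to $[x]_k$ as $r\to\infty$. By dominated convergence we can fix $r$ so that \eqref{tail} holds with $Q_r(x)$ in place of $[x]_k$.

Select the cells independently, each with probability $\delta=\eta/K$, and let $C$ be the union of the selected cells. The expectation of $m(B\cap C)$ is $\delta m(B)$. The expectation of $\int_{B\cap C}q_n(x,C\setminus[x]_{k_0})\,dm$ is at most
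\[
\delta\int_Bq_n(x,Q_r(x)\setminus[x]_{k_0})\,dm+\delta^2Km(B)\le2\delta\eta\,m(B).
\]
By Chebyshev's inequality, the set in the statement has expected measure at least $\delta m(B)-\delta m(B)/2$. Some choice of $C$ attains this bound.
\end{proof}

\begin{lemma}\label{L3}
The sequence $S_n$ satisfies the hypothesis of Lemma \ref{L1}.
\end{lemma}

\begin{proof}
Fix $i,N,\varepsilon,u_0$, and put $\eta=\varepsilon/13$.

\emph{Choice of parameters.} We may discard the first $N$ operators and pass to a subsequence. So we assume that, for each $k$, the functions $q_n(x,[x]_k)$ converge weakly in $L^2(X)$ to a function $\beta_k$. Almost everywhere, $\beta_k$ increases to a limit $\beta\le K$. Choose $k_0$ so that
\[
Y=\{\beta-\beta_{k_0}<\eta\}
\]
has measure greater than $1-\varepsilon/4$. If $k\ge k_0$ and $B\subset Y$ has positive measure, the left side of \eqref{tail} tends to $\int_B(\beta_k-\beta_{k_0})\,dm<\eta m(B)$. Thus \eqref{tail} holds for all large $n$.

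Let $X_\ell$ consist of the points $x$ which are the $\ell$-th smallest element of $[x]_{k_0}$. Then
\begin{equation}\label{one}
[x]_{k_0}\cap X_\ell=\{x\},\qquad x\in X_\ell.
\end{equation}
Choose integers $d$, $M$ and $\kappa$ with
\[
m(X_1\cup\ldots\cup X_d)>1-\frac\varepsilon4,\qquad M>\frac1\varepsilon,\qquad \Big(1-\frac\eta{2K}\Big)^\kappa<\frac\varepsilon{4M}.
\]
Let $(\ell_j,t_j)$, $1\le j\le J=dM\kappa$, be a list in which each element of $\{1,\ldots,d\}\times\ZZ/M\ZZ$ occurs $\kappa$ times.

\emph{Construction.} We define functions $h_j:X\to\ZZ/M\ZZ$, sets $C_j,W_j$ and indices $n_j,k_{j+1}$ by induction, starting from $h_0=0$ and $k_1=k_0$. At step $j$ put
\[
B_j=(Y\cap X_{\ell_j})\setminus\bigcup\{W_s:\ s<j,\ (\ell_s,t_s)=(\ell_j,t_j)\}.
\]
Let $\mathcal P_j$ be the finite partition generated by $u_0$, $h_{j-1}$ and $X_1,\ldots,X_d$. By (b) and (c), if $n_j$ is large enough, then
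\begin{equation}\label{e1}
\sum_{P\in\mathcal P_j}|S_{n_j}\ZI_P(x)-\ZI_P(x)|<\eta,\qquad |p_{n_j}(x,x)|<\eta
\end{equation}
outside a set of measure less than $\varepsilon/(8J)$.

If $m(B_j)>0$, we also take $n_j$ so large that Lemma \ref{L2} applies with $B=B_j$ and $k=k_j$. It gives a union $C_j$ of $R_{k_j}$-classes such that
\begin{equation}\label{e2}
W_j=\{x\in B_j\cap C_j:\ q_{n_j}(x,C_j\setminus[x]_{k_0})\le4\eta\}
\end{equation}
has measure at least $\frac\eta{2K}m(B_j)$. If $m(B_j)=0$, take $C_j=W_j=\varnothing$. Put
\[
h_j=h_{j-1}+t_j\ZI_{C_j\cap X_{\ell_j}}.
\]
Finally choose $k_{j+1}\ge k_j$ so that
\begin{equation}\label{e3}
q_{n_j}(x,X\setminus[x]_{k_{j+1}})<\eta
\end{equation}
outside a set of measure less than $\varepsilon/(8J)$. This is possible because $[x]_k$ increases to $\Gamma x$.

Let $h=h_J$, and choose $a\in\ZZ/M\ZZ$ with $m\{h=a\}\le1/M$. Define $u=i$ on $\{h=a\}$ and $u=u_0$ elsewhere. The first inequality in \eqref{dense} holds.

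\emph{Verification.} For each pair $(\ell,t)$, the sets $W_j$ with $(\ell_j,t_j)=(\ell,t)$ cover $Y\cap X_\ell$ up to measure $\varepsilon m(X_\ell)/(4M)$. These errors add up to at most $\varepsilon/4$. Hence every $x$ outside a set of measure less than $\varepsilon$ has the following properties:
\begin{itemize}
\item $x\in X_\ell$ for some $\ell\le d$;
\item \eqref{e1} and \eqref{e3} hold for all $j$;
\item for every $t\in\ZZ/M\ZZ$ there is $j$ with $(\ell_j,t_j)=(\ell,t)$ and $x\in W_j$.
\end{itemize}
Fix such an $x$, and take the index $j$ corresponding to $t=h(x)-a$. Define
\[
\tilde h(y)=h_{j-1}(y)+\sum_{s>j}t_s\ZI_{C_s}(x)\ZI_{X_{\ell_s}}(y),\qquad y\in X.
\]
Let $\tilde u=i$ on $\{\tilde h=a\}$ and $\tilde u=u_0$ elsewhere. Since $x$ is fixed, $\tilde u$ is constant on the cells of $\mathcal P_j$. Since $x\in C_j\cap X_{\ell_j}$, we have $\tilde h(x)=h(x)-t_j=a$, and so $\tilde u(x)=i$. Therefore \eqref{e1} gives
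\[
D_{n_j}^i\tilde u(x)<\eta.
\]

For $s>j$ the function $\ZI_{C_s}$ is constant on $[x]_{k_{j+1}}$. Thus $h-\tilde h=t_j\ZI_{C_j\cap X_\ell}$ on this class. Using \eqref{one}, we obtain
\[
\{u\ne\tilde u\}\subset\{x\}\cup(C_j\setminus[x]_{k_0})\cup(X\setminus[x]_{k_{j+1}}).
\]
By \eqref{e1}, \eqref{e2} and \eqref{e3}, we have $q_{n_j}(x,\{u\ne\tilde u\})<6\eta$. Now \eqref{lip} gives $D^i_{n_j}u(x)<13\eta=\varepsilon$, which proves \eqref{dense}.
\end{proof}

Theorem \ref{T3}(i) follows from Lemmas \ref{L1} and \ref{L3} and Baire's theorem.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Gamma$ be the countable abelian group generated by the atoms of all $\mu_n$, and put $p_n(x,y)=\mu_n(\{y-x\})$. Condition (a) follows from the Banach--Steinhaus theorem, and (c) is assumed. For continuous $f$ we have $S_{\mu_n}f\to f$ pointwise and boundedly. The operators are uniformly bounded on $L^1$, so $S_{\mu_n}f\to f$ in $L^1$ for all $f\in L^1$. This gives (b), and Theorem \ref{T3}(i) applies.
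\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Replace $m$ by an equivalent probability measure. The atoms of the $\mu_n$ generate a countable solvable group, which is amenable. Put $p_n(x,y)=\mu_n\{g:gx=y\}$. Then (a) is clear, and $p_n(x,x)=0$ a.e.\ by the assumption on fixed points.

The unitary representation of $G$ on $L^2(X)$ associated with the action is measurable, hence strongly continuous. Applying it to $1$ and to $\ZI_A$, we see that $\ZI_A(g\,\cdot)\to\ZI_A$ in measure as $g\to e$. Together with \eqref{ai}, this gives (b).
\end{proof}

\begin{remark}
In Theorem \ref{T2}, relation \eqref{sw} can be made to hold at every point if the $E_i$ are allowed to be Lebesgue measurable. Indeed, the cosets of $\Gamma$ containing an exceptional point form a null set. On each of them, replace $u$ by a translate of its restriction to a coset without exceptional points.

For probability measures $\mu_n$ this cannot be done with Borel sets. Some $E_i$ is then residual in an interval, and $S_{\mu_n}\ZI_{E_i}(x)\to1$ at a generic point of that interval.
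\end{remark}

\section{Proof of the convergence theorems}

In this section the norm of an operator, written without a subscript, is its norm on $L^2$.

\begin{lemma}\label{L4}
Let $T_j$, $j\ge1$, be subadditive, positively homogeneous operators on the nonnegative functions of a measure space. Let $\mathcal M$ be a monotone operator with $m\{\mathcal Mf>1\}\le C\|f\|_1$, and let $0=N_{-1}=N_0\le N_1\le\ldots$. Suppose that for all nonnegative $f\in L^1$,
\begin{align}
m\{T_jf>0\}&\le(N_j-N_{j-1})\,m\{f>0\},\label{w1}\\
m\{T_jf>1\}&\le2\|f\|_1,\label{w2}
\end{align}
and, if also $f\in L^2$,
\begin{equation}\label{w3}
N_{j-2}\|(T_jf-\mathcal Mf)_+\|_2^2\le2^{-j}\|f\|_2^2.
\end{equation}
Then $\sup_jT_j$ is of weak type $(1,1)$.
\end{lemma}

\begin{proof}
Write $f=f_j'+f_j''+f_j'''$, where the terms are the restrictions of $f$ to
\[
\{f\le N_{j-2}\},\qquad\{N_{j-2}<f\le N_j\},\qquad\{f>N_j\}.
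\]
Since $\|f_j'\|_2^2\le N_{j-2}\|f\|_1$, condition \eqref{w3} gives
\[
\sum_jm\{T_jf_j'-\mathcal Mf_j'>1\}\le\|f\|_1.
\]
Since $\sum_jf_j''\le2f$, condition \eqref{w2} gives $\sum_jm\{T_jf_j''>1\}\le4\|f\|_1$. By \eqref{w1},
\[
\sum_jm\{T_jf_j'''>0\}\le\sum_j(N_j-N_{j-1})\,m\{f>N_j\}\le\|f\|_1.
\]
Outside all these sets and $\{\mathcal Mf>1\}$, we have $T_jf\le3$ for every $j$. Hence $m\{\sup_jT_jf>3\}\le(C+6)\|f\|_1$, and the lemma follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
The shift preserves the product measure on $X=[0,1]^\Gamma$ and is free outside an invariant null set, which we discard. It permutes the nonconstant elements of a product orthonormal basis of $L^2(X)$ with finite stabilizers. So its representation on the functions of mean zero embeds in a multiple of the regular representation.

By Kesten's theorem \cite{Kes}, some finitely supported symmetric probability measure $\nu$ on $\Gamma$ has convolution norm $\rho<1$ on $\ell^2(\Gamma)$. In particular $\nu^{*k}(\{e\})\le\rho^k$. Therefore the self-adjoint operator
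\[
P_kf(x)=\sum_{g\ne e}\nu^{*k}(\{g\})f(gx)
\]
differs from $f\mapsto\int f\,dm$ by at most $2\rho^k$ in norm.

Take refining partitions $\mathcal Q_j$ of $X$ into $2^j$ sets of equal measure, generating the Borel sets modulo null sets. Let $\ZE_j$ be the corresponding conditional expectations. For an integer $k=k(j)$ to be chosen, put
\[
V_jf=2^j\sum_{Q\in\mathcal Q_j}\ZI_QP_k(\ZI_Qf),\qquad Z_j=\{V_j1\le2\},\qquad S_jf=\ZI_{Z_j}V_j(\ZI_{Z_j}f).
\]
The kernel of $S_j$ is nonnegative and vanishes on the diagonal. Also $S_j1\le2$ and $S_j$ is self-adjoint, so $\|S_jf\|_1\le2\|f\|_1$.

With $\tau=2^{j+1}\rho^k$ we have $\|V_j-\ZE_j\|\le\tau$, whence $m(X\setminus Z_j)\le\tau^2$. As $\|\ZE_jf\|_\infty\le2^{j/2}\|f\|_2$, the operator $\ZI_{X\setminus Z_j}\ZE_j$ and its adjoint have norm at most $2^{j/2}\tau$. Thus
\[
\|S_j-\ZE_j\|\le(1+2^{1+j/2})\tau.
\]
Choose $k(j)$ successively so that
\[
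(1+N_{j-1})\|S_j-\ZE_j\|^2\le2^{-j},\qquad\text{where } N_j=\sum_{s\le j}\#\operatorname{supp}\nu^{*k(s)}.
\]

For $f\in L^2$ we have $\sum_j\|S_jf-\ZE_jf\|_2^2<\infty$, so $S_jf\to f$ a.e.\ by the martingale theorem. In particular the sequence is admissible. Lemma \ref{L4} applies with $T_j=S_j$ and $\mathcal Mf=\sup_j\ZE_jf$, and extends the convergence to all $f\in L^1$.
\end{proof}

We turn to Theorem \ref{T4}(ii). Let $H$ be $SO(3)$ or $SL_2(\ZR)$. Both are unimodular, and we write $dg$ and $|A|$ for Haar measure. We use the following two results, in which $p$ runs over the primes congruent to $1$ modulo $4$.

\begin{itemize}
\item (Lubotzky, Phillips and Sarnak \cite{LPS}.) There is a set $\Lambda_p\subset SO(3)$ of $p+1$ rotations such that, with $c_p=1/(p+1)$, the operator $F\mapsto c_p\sum_{g\in\Lambda_p}F(g\,\cdot)$ has norm at most $2\sqrt p/(p+1)$ on the functions of mean zero in $L^2(S^2)$.

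\item (See Clozel, Oh and Ullmo \cite[Theorem 1.1]{COU}.) Let $\Delta=SL_2(\ZZ)$, $\Lambda_p=\Delta\operatorname{diag}(p,p^{-1})\Delta$ and $c_p=1/\#(\Delta\backslash\Lambda_p)$. On the functions of mean zero in $L^2(\Delta\backslash SL_2(\ZR))$, the norm of the Hecke operator
\[
F(\Delta x)\mapsto c_p\sum_{g\in\Delta\backslash\Lambda_p}F(\Delta gx)
\]
tends to $0$ as $p\to\infty$.
\end{itemize}

The first estimate also holds on $L^2(SO(3))$, since every irreducible representation of $SO(3)$ occurs in $L^2(S^2)$. In that case we put $\Delta=\{e\}$. In both cases $\Lambda_p$ has finitely many points in each compact set.

Normalize Haar measure so that $\Delta\backslash H$ has measure one. Take a relatively compact neighbourhood $V$ of $e$ which maps injectively to $\Delta\backslash H$. Put
\[
\omega_p=c_p\sum_{g\in\Lambda_p}\delta_g-dg,\qquad\varphi_{a,b}(g)=\int_Ha(gx)b(x)\,dx.
\]
For $a,b\in L^2(V)$, the operators above send $\sum_{\gamma\in\Delta}a(\gamma x)$ to $c_p\sum_{g\in\Lambda_p}a(gx)$. Integrating against $b$ and using $\int\varphi_{a,b}\,dg=\int a\int b$, we get
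\begin{equation}\label{hecke}
\Big|\int\varphi_{a,b}\,d\omega_p\Big|\le\theta_p\|a\|_2\|b\|_2,\qquad\text{where }\theta_p\to0.
\end{equation}

Fix a right invariant Riemannian metric on $H$, and let $U_r$ be the open ball of radius $r$ about $e$. Then $U_r^{-1}=U_r$, $U_rU_s\subset U_{r+s}$, and $U_rx$ is the ball about $x$. Choose $r_0>0$ so that $U_{2r_0}\subset V$, and so that $|U_r|$ is continuous in $r$ and comparable to $r^3$ for $r\le6r_0$. For $r>0$ and a nonempty finite set $F$, denote
\[
A_rf(x)=\frac1{|U_r|}\int_{U_r}f(gx)\,dg,\qquad A_Ff(x)=\frac1{\#F}\sum_{g\in F}f(gx).
\]

\begin{lemma}\label{L5}
For $0<r\le r_0$ and $\eta>0$ there is a nonempty finite set $F\subset U_r$ with $\|A_F-A_r\|<\eta$ on $L^2(H)$.
\end{lemma}

\begin{proof}
Let $a,b$ be bounded and supported in $V$, and let $f,f'\in L^2(H)$. For $z\in H$ put $a_z(x)=a(x)f(xz)$ and $b_z(x)=b(x)f'(xz)$. Then
\[
\int_H\varphi_{a_z,b_z}(g)\,dz=\varphi_{a,b}(g)\varphi_{f,f'}(g),\qquad\int_H\|a_z\|_2^2\,dz=\|a\|_2^2\|f\|_2^2,
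\]
and similarly for $b_z$. Apply \eqref{hecke} to $a_z,b_z$ and integrate in $z$. By the Cauchy--Schwarz inequality,
\[
\Big|\int\varphi_{f,f'}\,\varphi_{a,b}\,d\omega_p\Big|\le\theta_p\|a\|_2\|b\|_2\|f\|_2\|f'\|_2.
\]
This means that
\begin{equation}\label{schur}
\|S_{\varphi_{a,b}\,\omega_p}\|\le\theta_p\|a\|_2\|b\|_2.
\end{equation}

For $0<s<r/2$, let $\varphi^\pm=\varphi_{a,b}$ with $a=\ZI_{U_{r\pm s}}$ and $b=\ZI_{U_s}/|U_s|$. Then
\[
\ZI_{U_{r-2s}}\le\varphi^-\le\ZI_{U_r}\le\varphi^+\le\ZI_{U_{r+2s}}.
\]
By \eqref{hecke}, the total variation of $(\ZI_{U_r}-\varphi^-)\omega_p$ is at most
\[
\int(\varphi^+-\varphi^-)(d\omega_p+2\,dg)\le2|U_{r+2s}\setminus U_{r-2s}|+o(1),\qquad p\to\infty.
\]
Apply \eqref{hecke} and \eqref{schur} to $\varphi^-$, and let first $p\to\infty$ and then $s\to0$. We obtain $\omega_p(U_r)\to0$ and $\|S_{\ZI_{U_r}\omega_p}\|\to0$. For $F=\Lambda_p\cap U_r$ these relations read
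\[
c_p\#F\to|U_r|,\qquad\big\|(c_p\#F)A_F-|U_r|A_r\big\|\to0.
\]
It remains to take $p$ large.
\end{proof}

\begin{lemma}\label{L6}
There are distinct elements $g_k\in H\setminus\{e\}$ with $g_k\to e$ such that \eqref{conv} holds for every $f\in L^1(H)$.
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}r_0$. We choose finite sets $F_j\subset U_{r_j}$ successively, and write
\[
L_j=\#F_j,\qquad N_j=\sum_{s=1}^jL_sL_{s+1},\qquad N_{-1}=N_0=0.
\]
The number $N_{j-2}$ depends only on $F_1,\ldots,F_{j-1}$. So Lemma \ref{L5} allows us to require
\begin{equation}\label{choice}
4N_{j-2}\|A_{F_j}-A_{r_j}\|^2\le2^{-j}.
\end{equation}

Fix a nonzero element $Z$ of the Lie algebra of $H$, and put $w_j=\exp(\tau_jZ)$. Choose the numbers $\tau_j>0$ successively, so small that $w_j^i\in U_{r_j}$ for $1\le i\le L_{j+1}$, and that the sets
\begin{equation}\label{rows}
F_jw_j,\quad F_jw_j^2,\quad\ldots,\quad F_jw_j^{L_{j+1}}
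\end{equation}
are disjoint from each other, from $\{e\}$, and from the corresponding sets for smaller $j$. This is possible, because it only requires finitely many nonzero powers of $w_j$ to avoid a fixed finite set.

List the elements of the sets \eqref{rows}, one set after another, for $j=1,2,\ldots$. We obtain distinct elements $g_k\ne e$. Those with $N_{j-1}<k\le N_j$ lie in $U_{2r_j}$, so $g_k\to e$.

For $f\ge0$ define
\[
T_jf(x)=\max_{1\le M\le L_{j+1}}\frac1M\sum_{i=1}^M(A_{F_j}f)(w_j^ix).
\]
We check the conditions of Lemma \ref{L4}. The operator $T_j$ involves only $N_j-N_{j-1}$ translations, which gives \eqref{w1}. The ergodic maximal operator of the measure preserving map $x\mapsto w_jx$ has weak $(1,1)$ constant at most $1$ and $L^2$ norm at most $2$. The first bound gives \eqref{w2}.

Since $U_{r_j}w_j^i\subset U_{2r_j}$, there is a constant $C_0$ with
\[
(A_{r_j}f)(w_j^ix)\le C_0\sup_{r\le r_0}A_rf(x)=:\mathcal Mf(x),\qquad1\le i\le L_{j+1}.
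\]
The operator $\mathcal M$ is of weak type $(1,1)$ by the Vitali covering lemma. The $L^2$ bound for the ergodic maximal operator now gives
\[
\|(T_jf-\mathcal Mf)_+\|_2\le2\|(A_{F_j}-A_{r_j})f\|_2,
\]
and \eqref{w3} follows from \eqref{choice}. Hence $\sup_jT_j$ is of weak type $(1,1)$.

Let $N_{j-1}<n\le N_j$. Adding the remaining points of the set $F_jw_j^i$ which contains $g_n$, we get
\[
\sum_{k=1}^nf(g_kx)\le(n+L_j)\sup_sT_sf(x)\le(1+L_1)\,n\sup_sT_sf(x).
\]
Here we used that $L_j\le N_{j-1}<n$ for $j\ge2$. Thus the maximal operator of the averages in \eqref{conv} is of weak type $(1,1)$. Since \eqref{conv} holds for continuous functions with compact support, it holds for all $f\in L^1(H)$.
\end{proof}

\begin{lemma}\label{L7}
If a connected locally compact group $G$ is not solvable, there is a continuous homomorphism $\pi:\widetilde H\to G$ with discrete kernel, where $\widetilde H$ is the universal cover of $SO(3)$ or of $SL_2(\ZR)$.
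\end{lemma}

\begin{proof}
The Lie algebra of $\widetilde H$ is simple, so any nontrivial continuous homomorphism will do. If $G$ is a Lie group, its Lie algebra has a nonzero semisimple Levi subalgebra. This contains $\mathfrak{so}(3)$ or $\mathfrak{sl}_2(\ZR)$, and the inclusion integrates to $\pi$.

In general we use Iwasawa's local splitting theorem \cite{HM2}: there are a compact group $N$, a simply connected Lie group $L$ and a continuous surjective homomorphism $\psi:N\times L\to G$ with discrete kernel. Let $N^0$ be the identity component of $N$. The quotient of $G$ by the closure of $\psi(N^0\times L)$ is connected. It is also a quotient of the profinite group $N/N^0$, so it is trivial. The closure of a solvable subgroup is solvable, so one of $L$ and $N^0$ is not solvable.

If $L$ is not solvable, we use the Lie case. Otherwise $N^0$ is not abelian. The commutator subgroup of a compact connected group is a quotient of a product of simply connected compact simple Lie groups \cite[Chapter 9]{HM1}. One of these factors maps to $N^0$ with discrete kernel, and we apply the Lie case to it. In both cases we then compose with $\psi$.
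\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Take $\pi$ from Lemma \ref{L7}. Deleting finitely many terms of the sequence in Lemma \ref{L6} does not affect \eqref{conv}. So we can lift the sequence, by the local isomorphism between $H$ and $\widetilde H$, to elements $\tilde g_k\to e$ of a small neighbourhood on which $\pi$ is injective. For $\Phi\in L^1_{\rm loc}(\widetilde H)$, Lemma \ref{L6} gives
\begin{equation}\label{lift}
\frac1n\sum_{k=1}^n\Phi(\tilde g_kz)\to\Phi(z)
\end{equation}
for almost every $z$ in a fixed neighbourhood of $e$. Applying this to countably many right translates of $\Phi$, we obtain \eqref{lift} almost everywhere on $\widetilde H$.

Now put $g_k=\pi(\tilde g_k)$. In each of the three cases of the theorem, Fubini's theorem shows that $\Phi_x(z)=f(\pi(z)x)$ is locally integrable for almost every $x\in X$. In the smooth case this uses the local boundedness of the Jacobians. By \eqref{lift},
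\[
\frac1n\sum_{k=1}^nf(g_k\pi(z)x)\to f(\pi(z)x)
\]
for almost every pair $(z,x)$. Fix $z$ for which this holds for almost every $x$. Since $\pi(z)$ preserves null sets, we obtain \eqref{conv}.
\end{proof}

\section{Proof of Theorem \ref{T5}}

In this section $\|t\|$ is the distance from $t$ to the nearest integer. The probability measures on $[0,1]$ form a compact metrizable space in the weak$^*$ topology.

\begin{lemma}\label{L8}
Let $\mathcal U_k$ be the set of probability measures $\mu$ on $[0,1]$ such that for every $(t_1,\ldots,t_k)\in[0,1]^k$ there is an integer $\xi\ge1$ with
\begin{equation}\label{kron}
\int\sum_{j=1}^k\|\xi t_jy-t_j\|\,d\mu(y)<\frac1k.
\end{equation}
Then $\mathcal U_k$ is open and dense.
\end{lemma}

\begin{proof}
For fixed $\xi$ the integral is jointly continuous in $\mu$ and $(t_j)$. Since $[0,1]^k$ is compact, $\mathcal U_k$ is open.

The measures $\frac1D\sum_{i=1}^D\delta_{y_i}$, with $D>k^3$ and $y_1,\ldots,y_D$ algebraically independent over $\ZQ$, are dense. We show that they belong to $\mathcal U_k$. The field $\ZQ(t_1,\ldots,t_k)$ has transcendence degree at most $k$. So there is a set $I$ of at least $D-k$ indices such that the numbers $y_i$, $i\in I$, are algebraically independent over this field. Consequently, for integers $n_{ij}$,
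\[
\sum_{i\in I}\sum_jn_{ij}t_jy_i\in\ZZ\quad\Longrightarrow\quad\sum_jn_{ij}t_j=0\ \text{ for every } i\in I.
\]
By Kronecker's theorem, some integer $\xi\ge1$ satisfies $\|\xi t_jy_i-t_j\|<1/(2k^2)$ for all $j$ and all $i\in I$. The points $y_i$ with $i\notin I$ contribute at most $k^2/(2D)<1/(2k)$ to the integral. This gives \eqref{kron}.
\end{proof}

The continuous measures form a dense $G_\delta$ set. Hence the continuous measures in $\bigcap_k\mathcal U_k$ are residual. Fix such a measure $\mu$ and a positive sequence $t_n\to0$. We verify the hypothesis of Lemma \ref{L1}.

Let $i,N,\varepsilon,u_0$ be given. Increasing $N$, we may assume that $t_n<1$ for $n\ge N$. Theorem \ref{T2}, applied to the measures $\delta_{t_n}$, gives a set of measure less than $\varepsilon$ which contains $x+t_n$ infinitely often for almost every $x$. By regularity, there are a compact subset $C$ of this set and an integer $N'$ with
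\[
\Big|\bigcup_{n=N}^{N'}(C-t_n)\Big|>1-\varepsilon.
\]
Choose $\rho>0$ so that the $\rho$-neighbourhood $O$ of $C$ has measure less than $\varepsilon$. Take $k>\max\{N',2/(\rho\varepsilon)\}$, and apply \eqref{kron} to $t_N,\ldots,t_{N'}$ completed by zeros. We get an integer $\xi\ge1$ with
\[
\mu\{y:\ \|\xi t_ny-t_n\|\ge\rho\}<\varepsilon/2,\qquad N\le n\le N'.
\]

Put $E=\{x\in\ZT:\ \xi x\in O\}$, and let $u=i$ on $E$ and $u=u_0$ elsewhere. The map $x\mapsto\xi x$ preserves Lebesgue measure. Hence $|E|<\varepsilon$, and for all $x$ in a set of measure greater than $1-\varepsilon$ there is $n\in[N,N']$ with $\xi x+t_n\in C$. For such $x$ and $n$ we have $S_n\ZI_E(x)>1-\varepsilon/2$, and therefore
\[
D_n^iu(x)=2\big(1-S_n\ZI_{\{u=i\}}(x)\big)<\varepsilon.
\]
This is \eqref{dense}, and Theorem \ref{T5} follows from Lemma \ref{L1}.\qed

\end{document}
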